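\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\neff}{n^{\mathrm{eff}}}
\newcommand{\neffr}{n^{\mathrm{eff},r}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{On the price of unbiasedness in multi-armed bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample means from a multi-armed bandit (MAB) experiment are biased. Can an analyst who knows the algorithm remove the bias, and at what cost in risk? We study this question nonparametrically and find that the answer depends sharply on the kind of adaptivity. The bias due to stopping can always be removed exactly, by a correction of the order of one standard error, assuming only a finite variance. For UCB with a known horizon $T$ and an arbitrary stopping rule, we give exactly unbiased estimators that satisfy the known risk bounds for the sample mean up to constants. Without early stopping, one of them attains the information bound asymptotically, uniformly over instances. For every deterministic sampling rule that ignores the order of the data, we determine the exact worst-case price of unbiasedness over stopping rules. For UCB1 and other anytime rules this price is a variance of at least $(\log T)^{-C}$, on an instance where the sample mean has risk $O(\log T/T)$. Finally, for general designs even approximate debiasing requires fresh data, and averaging the fresh data is optimal up to constants.
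\end{abstract}

\section{Introduction}

When data are gathered by a bandit algorithm, the number of observations from an arm depends on their values, and their average is biased. Shin, Ramdas and Rinaldo \cite{srr} separated four sources of this bias (adaptive sampling, stopping, choosing and rewinding) and bounded their effect on the sample mean $\hat\mu$. If a $1$-sub-Gaussian arm with mean $\mu$ is pulled $N\ge1$ times, they showed under arbitrary sampling and stopping that, for every $r>1$,
\begin{equation}\label{eq:srr}
\E(\hat\mu-\mu)^2\le \min\left\{C\,\frac{1+\log\neff}{\neff},\ \frac{C_r}{\neffr}\right\}.
\end{equation}
Here $\neff=1/\E[1/N]$ and $\neffr=(\E N^{-r})^{-1/r}$ are their \emph{effective sample sizes}. They closed by asking whether there is a generic way to remove the bias, either after the fact using knowledge of the algorithm or by changing how data are collected, and how its risk would compare with that of the sample mean. They raised debiasing at stopping times again in \cite{srr20}. This paper addresses that question. We first review earlier work, taking the sources of bias in turn.

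For adaptive stopping, unbiased estimators go back to Girshick, Mosteller and Savage \cite{gms} and Blackwell \cite{blackwell}, whose method is to condition the first observation on the final sufficient statistic. This estimator is standard in group sequential trials \cite{ef}, where it has minimum variance among ``truncation-adaptable'' unbiased estimators \cite{lh}. These results do not say that its variance is small. For a general stopping rule, the only guarantee we know of is that it does no worse than the observations taken before stopping is first allowed.

For adaptive sampling, Bowden and Trippa \cite{bt} proposed Rao--Blackwellized estimators. Inverse propensity weighting is also unbiased, but it needs positive propensities and so excludes deterministic algorithms such as UCB. Adaptive weighting \cite{hadad}, online debiasing \cite{desh,kdlmw}, conditional likelihood \cite{nie} and the bootstrap \cite{cgx} aim at approximate or asymptotic correction. Sample splitting \cite{xu} and differential privacy \cite{neel} change the experiment itself. Under UCB the sample mean is asymptotically normal \cite{kz21,kz24}, but Wang, Chen and Lu \cite{wcl} recently showed that its standardized bias can decay as slowly as $1/\sqrt{\log T}$. For adaptive choosing, the classical remedy is a second stage of sampling \cite{cs}.

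We know of no earlier result that combines exact unbiasedness with a bound like \eqref{eq:srr} for all stopping rules, even with one arm. Nor do we know of one showing that this is impossible for a standard bandit algorithm. We prove results of both kinds.
\begin{enumerate}
\item We construct two estimators that are exactly unbiased under every sampling and stopping rule (Propositions~\ref{prop:rb} and \ref{prop:swap}). The first extends Blackwell's. The second needs only $\log_2N$ replays of the algorithm on the recorded data.
\item For one arm with finite variance and any stopping rule, the first estimator is within a constant number of standard errors of the sample mean (Theorem~\ref{thm:stop} and Corollary~\ref{cor:stop}).
\item For UCB with a known horizon, any number of arms and any stopping rule, both estimators satisfy \eqref{eq:srr} (Theorem~\ref{thm:index} and Corollary~\ref{cor:ucb}). Without early stopping, the first is asymptotically efficient (Theorem~\ref{thm:eff}).
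\item For deterministic rules that ignore the order of the data, we find the exact worst-case variance of the best unbiased estimator (Theorem~\ref{thm:price}). It decays at most polylogarithmically for every monotone two-armed rule of this kind with logarithmic regret at all times (Theorem~\ref{thm:anytime}). In particular, Corollary~\ref{cor:ucb} becomes false, for all unbiased estimators, if $\log T$ in the UCB bonus is replaced by $\log t$.
\item For general designs, an extra fraction $\epsilon$ of samples can make the bias negligible only by inflating the risk by order $1/\epsilon$. A plain holdout attains this (Theorem~\ref{thm:holdout}).
\end{enumerate}

Section~\ref{sec:setup} fixes the framework and Section~\ref{sec:est} defines the estimators. Sections~\ref{sec:stop} and \ref{sec:sample} treat stopping and sampling, and Section~\ref{sec:full} treats general designs. Section~\ref{sec:summary} outlines the proof techniques and Section~\ref{sec:disc} lists open problems. Full proofs are in the appendices.

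\section{The stochastic MAB framework}\label{sec:setup}

\subsection{Designs and data}

An \emph{instance} $P=(P_1,\dots,P_K)$ consists of $K$ distributions on $\mathbb R$ with finite variances. At time $t$, arm $A_t$ is pulled and reward $Y_t$ is seen. The history is $H_t=((A_1,Y_1),\dots,(A_t,Y_t))$. A \emph{design} consists of two measurable rules, both known to the analyst.
\begin{itemize}
\item The \emph{stopping rule} ends the experiment after history $h$ with probability $s(h)$. The resulting stopping time is $\Tau\ge1$. We only consider instances under which $\Tau<\infty$ almost surely.
\item If the experiment continues, the \emph{sampling rule} pulls arm $a$ with probability $\nu(a\mid h)$. It is \emph{deterministic} if these probabilities are $0$ or $1$.
\end{itemize}
We use the usual table representation. The $i$-th pull of arm $a$ returns $X_{a,i}$, where the entries of the table $X$ are independent and $X_{a,i}\sim P_a$. Randomized decisions at time $t$ use independent uniform seeds indexed by $t$. The number of pulls of arm $a$ up to time $t$ is $N_a(t)$.

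The \emph{state} $Z_t$ is the multiset of the $t$ pairs in $H_t$, that is, the data with their order forgotten. A rule is \emph{order-free} if it depends on the history only through the state. Greedy, UCB and Thompson sampling are order-free. Stopping rules are not assumed to be order-free unless we say so.

\subsection{Target for inference}

The target is the mean $\mu$ of arm $1$, whose variance is $\sigma^2$. We assume $A_1=1$. If the design starts by pulling every arm once, this holds for any target after relabeling the arms and reordering that round. We write $X_i=X_{1,i}$, $\bar X_n=n^{-1}\sum_{i\le n}X_i$, $N=N_1(\Tau)$ and $\hat\mu=\bar X_N$. An estimator is \emph{unbiased} if its expectation is $\mu$ under every instance. Risk means mean squared error.

\section{Two unbiased estimators}\label{sec:est}

\subsection{Iterated Rao--Blackwellization}

Conditioning $Y_1$ on the final state can be useless. For instance, a stopping rule for binary rewards can take a million observations and then encode $Y_1$ in the parity of $\Tau$. We avoid this by conditioning one step at a time, each time only on the current state and on not having stopped earlier.

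For a history $h=((a_1,y_1),\dots,(a_t,y_t))$ with prefixes $h_i$ and state $[h]$, let
\[
\rho(h)=\prod_{i=1}^t\bigl(1-s(h_{i-1})\bigr)\,\nu(a_i\mid h_{i-1}).
\]
Set $U_1(\{(1,y)\})=y$. For a state $z$ of size $t\ge2$, define
\begin{equation}\label{eq:U}
U_t(z)=\frac{\sum_h\rho(h)\,U_{t-1}([h_{t-1}])}{\sum_h\rho(h)},
\end{equation}
where $h$ runs over the $t!$ orderings of $z$. States with zero denominator almost surely do not occur, and terms with $\rho(h)=0$ are omitted. We abbreviate $U_t(Z_t)$ to $U_t$ and define the estimator
\[
\tilde\mu=U_\Tau .
\]

\begin{proposition}\label{prop:rb}
\textup{(i)} For every design, $\tilde\mu$ is unbiased and $\Var(\tilde\mu)\le\Var(U_{\Tau\wedge t})\le\sigma^2$ for all $t$.

\textup{(ii)} If $\nu$ and $s$ are order-free, then $\tilde\mu=\E[Y_1\mid Z_\Tau]$.

\textup{(iii)} If $\nu$ is order-free, then $s$ can be replaced by an order-free stopping rule without changing the law of $(Z_\Tau,\tilde\mu)$.
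\end{proposition}

By (ii), our bounds apply in particular to the nonparametric form of Blackwell's estimator. Part (iii) is a version of Bahadur's reduction of sequential rules by sufficiency \cite{bahadur}. Note also that $\tilde\mu$ is a convex combination of the observed rewards of arm $1$. Starting the recursion from $f(y)$ in place of $y$ shows that the same weights give an unbiased estimator of the whole distribution $P_1$.

\subsection{The swap estimator}

Evaluating \eqref{eq:U} can be expensive, so we give a second estimator that is cheap. For $j\ge1$, let $\pi_jX$ be the table in which the blocks $(X_1,\dots,X_{2^{j-1}})$ and $(X_{2^{j-1}+1},\dots,X_{2^j})$ are exchanged. Run the design on $X$ and on $\pi_jX$ with the same seeds. Let $B_j$ be the event that the two runs \emph{meet}: at some time $t$ that both reach, they have the same counts $(N_a(t))_{a\le K}$ and $N_1(t)\ge2^j$. Define
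\begin{equation}\label{eq:swap}
\check\mu=X_1+\sum_{j\ge1}\Delta_j\one_{B_j},\qquad \Delta_j=\bar X_{2^j}-\bar X_{2^{j-1}}.
\end{equation}
This can be computed from the data and the recorded seeds. Only $j\le\log_2N$ matter, and a replay that asks for an unrecorded reward can be abandoned, because it cannot meet the actual run afterwards.

Let $\varphi(x)=x\log(e/x)$ on $[0,1]$ and $\varphi(x)=1$ for $x>1$. This function is nondecreasing, concave and subadditive.

\begin{proposition}\label{prop:swap}
\textup{(i)} For every design, $\check\mu$ is unbiased.

\textup{(ii)} If $\nu$ and $s$ are order-free, then $\tilde\mu=\E[\check\mu\mid Z_\Tau]$.

\textup{(iii)} If $P_1$ is $1$-sub-Gaussian, then $\Var(\check\mu)\le48\sum_{j\ge1}2^{-j}\varphi(\P(B_j^c))$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:est}.

\section{Risk under adaptive stopping}\label{sec:stop}

Fix an order-free sampling rule and, for the analysis only, let it run on past $\Tau$. Then $(Z_t)$ is a Markov chain, so
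\[
M_t=\E[Y_1\mid Z_t]
\]
is a reverse martingale. It is the estimator $\tilde\mu$ that we would use at the fixed time $t$. The stopped value $M_\Tau$ is biased in general. Our first theorem bounds the correction that makes it unbiased by the quadratic variation of $M$ after $\Tau$.

\begin{theorem}\label{thm:stop}
Let $D_t=M_{t-1}-M_t$ and $v_t=\E[D_t^2\mid Z_t]$. For every order-free sampling rule, every stopping rule and every instance,
\[
\E(\tilde\mu-M_\Tau)^2\le8\,\E\sum_{t>\Tau}\left(\tfrac23v_t+\tfrac13D_t^2\right).
\]
\end{theorem}

With a single arm, $M_t$ is the sample mean and the right side can be evaluated.

\begin{corollary}\label{cor:stop}
Let $K=1$ and $\hat\sigma^2=N^{-1}\sum_{i\le N}(X_i-\mu)^2$. For every stopping rule and every distribution with finite variance, $\E\tilde\mu=\mu$ and
\begin{equation}\label{eq:onearm}
\E(\tilde\mu-\hat\mu)^2\le\E\left[\frac{8\sigma^2+4\hat\sigma^2}{N}\right].
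\end{equation}
For rewards in $[0,1]$, the right side is at most $6/\neff$.
\end{corollary}

The proofs are in Appendix~\ref{app:stop}. The stopping rule may be randomized, may depend on the whole path and may have infinite mean.

The order of \eqref{eq:onearm} cannot be improved, since the $L^2$ distance from $\hat\mu$ to any unbiased estimator is at least the absolute bias of $\hat\mu$. For standard normal rewards, stopping at $n$ if $\bar X_n>0$ and at $2n$ otherwise gives bias $(8\pi n)^{-1/2}$. The term $\hat\sigma^2$ cannot be dropped either. For Bernoulli$(p)$ rewards stopped at the first success, $\tilde\mu=X_1$ and the left side is at least $p(1-p)/4$, whereas $\sigma^2/\neff=p^2\log(1/p)$.

\section{Risk under adaptive sampling and stopping}\label{sec:sample}

\subsection{Upper bounds for index rules}

An \emph{index rule} assigns to arm $a$, after $n\ge1$ pulls, a real number $I_a(n)$ that is a symmetric function of $X_{a,1},\dots,X_{a,n}$, with $I_a(0)=\infty$. It pulls the arm with the largest index. We break ties toward the smallest label; any fixed priority can be treated in the same way. The index may depend on a horizon $T$ but not on the current time.

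The only condition we need is that the index of the target arm falls as the arm is sampled.

\begin{theorem}\label{thm:index}
Consider an index rule and any stopping rule with $\Tau\le T\le\infty$. Let $P_1$ be $1$-sub-Gaussian. Suppose that, for an integer $c\ge1$ and some $\delta\ge0$,
\begin{equation}\label{eq:fall}
\P\Bigl(I_1(cn)>\min_{i\le n}I_1(i)\Bigr)\le\delta\qquad\text{whenever } 1\le cn<T.
\end{equation}
Then for every $r>1$ there is a constant $C_r$, depending only on $r$, such that
\[
\max\{\Var(\tilde\mu),\Var(\check\mu)\}\le c\,\min\left\{192\,\frac{1+\log\neff}{\neff},\ \frac{C_r}{\neffr}\right\}+96\,\varphi(\delta).
\]
\end{theorem}

For a single arm we may take $I_1(n)=-n$, $c=1$ and $\delta=0$. The main example is UCB with a known horizon $T\ge2$, whose index is
\begin{equation}\label{eq:ucb}
I_a(n)=\frac1n\sum_{i\le n}X_{a,i}+\sqrt{\frac{2\alpha\log T}{n}},\qquad\alpha>1.
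\end{equation}

\begin{corollary}\label{cor:ucb}
Consider the rule \eqref{eq:ucb} with any number of arms and any stopping rule with $\Tau\le T$. If $P_1$ is $1$-sub-Gaussian, then for every $r>1$,
\[
\max\{\Var(\tilde\mu),\Var(\check\mu)\}\le\min\left\{C_\alpha\frac{1+\log\neff}{\neff},\ \frac{C_{\alpha,r}}{\neffr}\right\},
\]
where the constants depend only on their subscripts.
\end{corollary}

This is the guarantee \eqref{eq:srr}, now with no bias. No randomization or additional sample is needed.

\subsection{Efficiency at a fixed horizon}

Without early stopping, unbiasedness does not even cost a constant factor.

\begin{theorem}\label{thm:eff}
Fix $K$, $\alpha>1$ and $\Gamma<\infty$. Let $\mathcal P$ be the class of instances with $1$-sub-Gaussian arms whose means differ by at most $\Gamma$. Run \eqref{eq:ucb} with $\Tau=T$. Every unbiased estimator has variance at least $\sigma^2/\E N$, and
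\[
\lim_{T\to\infty}\ \sup_{P\in\mathcal P}\ \bigl|\E N\cdot\Var(\tilde\mu)-\sigma^2\bigr|=0 .
\]
\end{theorem}

The lower bound is Wolfowitz's sequential information inequality \cite{wolf}; the new part is its attainment. Uniformity means that the result covers optimal arms, suboptimal arms, ties and gaps that shrink with $T$. The last three results are proved in Appendix~\ref{app:index}.

\subsection{Lower bounds for all unbiased estimators}

Adaptive sampling creates an obstruction that stopping does not. The algorithm may never look at the data that would show what it would have done after a different start.

\begin{example}\label{ex:greedy}
Run two-armed greedy to a fixed horizon $T$: pull each arm once, then pull the arm with the larger sample mean, with ties going to arm $2$. Let arm $1$ be Bernoulli$(p)$ and let $\bar\mu$ be unbiased.

Suppose first that arm $2$ always returns $0$. If $X_1=0$, arm $1$ is never pulled again and $\bar\mu$ takes a fixed value $y_0$. If $X_1=1$, arm $2$ is pulled only once, and $\bar\mu$ has some conditional mean $G(p)$. The identity $pG(p)+(1-p)y_0=p$ forces $y_0=0$ and $G(p)=1$ for $p>0$.

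Now let $p=1/2$ and let arm $2$ be uniform on $\{0,-1\}$. Greedy abandons arm $2$ at its first $-1$, so the sample mean has risk $O(1/T)$. But on the event $\{X_1=1,X_{2,1}=0\}$, which has probability $1/4$, the conditional mean of $\bar\mu$ is still $1$. Hence $\Var(\bar\mu)\ge1/16$ for every $T\ge2$.
\end{example}

The next theorem measures this obstruction exactly. For a value $\dagger\in\mathbb R$, the \emph{safety rule} stops at time $T$, or earlier if the reward $\dagger$ is observed. One can think of $\dagger$ as a serious adverse event.

\begin{theorem}\label{thm:price}
Let $\nu$ be deterministic and order-free, and let $P$ have finite supports. Then for every $T\ge1$,
\[
\max_{s}\ \min_{\bar\mu\ \mathrm{unbiased}}\ \Var_P(\bar\mu)=\Var_P(M_T),
\]
where the maximum is over bounded stopping rules with $\P_P(\Tau\ge T)=1$. It is attained by the safety rule for any $\dagger$ outside the supports, and for that rule $\tilde\mu$ attains the minimum.
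\end{theorem}

Under $P$ the safety rule never stops early. It matters because an unbiased estimator must also be unbiased when $\dagger$ has positive probability. It plays a role similar to truncation adaptability in \cite{lh}, but no restriction is placed on the estimator beyond unbiasedness.

The price of unbiasedness is therefore the amount that the final state remembers about the first reward. Rules with small regret at all times remember a great deal.

\begin{theorem}\label{thm:anytime}
Let $\nu$ be an order-free rule for two arms such that, for binary rewards, $\nu(1\mid z)$ does not decrease when a reward of arm $1$ in $z$ is changed from $0$ to $1$. Let $P$ and $P'$ be the Bernoulli instances with means $(1/2,1/4)$ and $(0,1/4)$. Suppose that
\[
\E_PN_2(t)\le c_0\log t\quad\text{and}\quad\E_{P'}N_1(t)\le c_0\log t\qquad\text{for all }t\ge2 .
\]
Then there is a constant $C=C(c_0)$ such that, for all large $T$,
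\[
\Var_P(M_T)\ge(\log T)^{-C},\qquad\text{while}\qquad\E_P\bigl(\bar X_{N_1(T)}-\mu\bigr)^2\le\frac{2+c_0\log T}{T}.
\]
If $\nu$ is deterministic, then under the safety rule with $\dagger\notin\{0,1\}$, every unbiased estimator has variance at least $(\log T)^{-C}$ at $P$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:lower}. The hypotheses hold for UCB1 \cite{acf} and KL-UCB \cite{gc}. For these algorithms under the safety rule, an unbiased estimator with variance $\varepsilon$ needs a horizon of at least $\exp(\varepsilon^{-1/C})$.

The first conclusion also holds for Bernoulli Thompson sampling \cite{ag}, since forcing the first pull at most doubles its expected counts. So Rao--Blackwellizing the first reward performs very poorly there too. The mechanism is the polynomial regret tail of anytime algorithms, which knowledge of the horizon can remove \cite{ams,sa}.

\section{Bias reduction under fully adaptive settings}\label{sec:full}

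One might hope to escape these lower bounds by allowing a small bias, or by taking a few more samples. There is an obvious method of the second kind. After choosing an arm $\kappa$ in any way, draw $\lceil\epsilon N_\kappa(\Tau)\rceil$ fresh rewards from it and average them. This is conditionally unbiased for the chosen mean under all four kinds of adaptivity. If all variances are at most $1$, its risk is at most $\epsilon^{-1}\E[1/N_\kappa(\Tau)]$. It discards the entire experiment, yet no generic method does better.

\begin{theorem}\label{thm:holdout}
For every $n\ge1$ and even $T\ge4n$, there are a deterministic two-armed design with $\Tau=T$ and $N\ge n$, and four Bernoulli instances on which the sample mean has risk at most $10/\neff$, with the following property. Let $0\le\epsilon\le1/100$. Let $\bar\mu$ be any estimator that uses the data, at most $\epsilon N$ further pulls of arm $1$ and at most $\epsilon T$ further pulls of arm $2$. Let
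\[
B=\max\sqrt{\neff}\,|\E\bar\mu-\mu|,\qquad R=\max\neff\,\E(\bar\mu-\mu)^2,
\]
with maxima over the four instances. Then
\[
B+\sqrt R\left(3\sqrt\epsilon+\sqrt{2n/T}\right)\ge\frac1{40}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:holdout}. A standardized bias $B\le1/80$ forces $R$ to be at least of order $\min\{1/\epsilon,T/n\}$. Taking $\epsilon=0$ and $T/n\to\infty$ shows that no post hoc method can, for all known designs, make the bias negligible while keeping the risk within a bounded factor of that of the sample mean.

\section{Summary of the main theorems and proof techniques}\label{sec:summary}

Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering\small
\caption{The price of unbiasedness under different designs.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Sampling & Stopping & Conclusion & \\
\midrule
One arm & any & correction of order one standard error & Cor.~\ref{cor:stop}\\
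UCB, known horizon & any & same risk bound as the sample mean & Cor.~\ref{cor:ucb}\\
UCB, known horizon & fixed & variance $(\sigma^2+o(1))/\E N$, which is optimal & Thm.~\ref{thm:eff}\\
Greedy & fixed & variance at least $1/16$ & Ex.~\ref{ex:greedy}\\
Deterministic, order-free & worst case & optimal variance equals $\Var(M_T)$ & Thm.~\ref{thm:price}\\
UCB1, KL-UCB & safety rule & variance at least $(\log T)^{-C}$ & Thm.~\ref{thm:anytime}\\
Worst case & fixed & a holdout is optimal up to constants & Thm.~\ref{thm:holdout}\\
\bottomrule
\end{tabular}
\end{table}

For Theorem~\ref{thm:stop} we run time backward. An order-free stopping time then becomes a last passage time, after which the reverse martingale acquires a drift. This is a discrete form of the enlargement of filtrations by an honest time \cite{barlow,jeulin}. We control the drift with an entropy potential and a summation argument of Fefferman--Garsia type \cite{garsia}. The resulting bound involves only the quadratic variation on the other side of $\Tau$.

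The telescoping sum \eqref{eq:swap} resembles those of unbiased multilevel Monte Carlo \cite{rg}. Here its terms are centered by antisymmetry and not by inverse probability weights. Its variance is small when the replays meet the actual run. For index rules they do so at any late enough running minimum of the target's index.

For Theorem~\ref{thm:price}, the safety rule turns unbiasedness into a polynomial identity in free variables, which determines the conditional mean of the estimator given the final state. Theorem~\ref{thm:anytime} uses a monotone coupling to show that the first reward noticeably influences the final number of pulls of the other arm.

\section{Discussion and future work}\label{sec:disc}

For a single arm, the bias caused by stopping can always be removed cheaply. With several arms, the cost depends on whether the sampling rule forgets its start, and two versions of UCB with the same order of regret fall on opposite sides.

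Several questions remain. Theorem~\ref{thm:price} is limited to deterministic rules, because randomization supplies additional unbiased estimators of zero. For Thompson sampling we have shown only that $\tilde\mu$ fails, and the best unbiased estimator is unknown. We also do not know whether the lower bound for UCB1 holds for all unbiased estimators when there is no safety rule. Finally, it would be useful to attain the constant in Theorem~\ref{thm:eff} at the computational cost of the swap estimator.

\appendix

\section{Proofs of Propositions~\ref{prop:rb} and \ref{prop:swap}}\label{app:est}

\subsection{Proof of Proposition~\ref{prop:rb}}

(i) Let $\lambda$ be the measure on $\{1,\dots,K\}\times\mathbb R$ that equals $P_a$ on the $a$-th copy of $\mathbb R$. For bounded $g$,
\begin{equation}\label{eq:density}
\E[g(H_t)\one\{\Tau\ge t\}]=\int g\,\rho\,d\lambda^{\otimes t}.
\end{equation}
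The measure $\lambda^{\otimes t}$ is permutation invariant. So, given $Z_t=z$ and $\Tau\ge t$, the history is an ordering of $z$ drawn with probability proportional to $\rho$. Therefore
\begin{equation}\label{eq:cond}
U_t=\E[U_{t-1}\mid Z_t,\ \Tau\ge t]\qquad\text{on }\{\Tau\ge t\}.
\end{equation}
It follows that $U_{\Tau\wedge t}$ has mean $\mu$ and, by Jensen's inequality, a second moment that is nonincreasing in $t$. This sequence is bounded in $L^2$ and converges almost surely to $\tilde\mu$. It therefore converges in $L^1$, and Fatou's lemma gives the variance bound.

(ii) For an order-free design, given $Z_t$ and $\Tau\ge t$, the history $H_t$ is independent of the stopping decision at time $t$ and of all later states and decisions. Hence, for any integrable function $F$ of $H_t$,
\begin{equation}\label{eq:markov}
\E\bigl[(F-\E[F\mid Z_t,\Tau\ge t])\,\one\{\Tau\ge t\}\bigm|Z_\Tau\bigr]=0 .
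\end{equation}
Take $F=U_{t-1}$ and sum over $t\ge2$. By \eqref{eq:cond} and $L^1$ convergence, $\E[Y_1-\tilde\mu\mid Z_\Tau]=0$.

(iii) For a state $z$, let $W(z)=\sum_h\rho(h)$ and $\bar s(z)=\sum_h\rho(h)s(h)/W(z)$, with sums over the orderings of $z$. Set $\bar s(z)=1$ if $W(z)=0$. List the elements of $z$ as $(a_i,y_i)$, $i\le t$, and let $z_{-i}$ be $z$ with the $i$-th element removed. Grouping the orderings by their last element gives
\[
W(z)=\sum_iw_i,\qquad W(z)U_t(z)=\sum_iw_iU_{t-1}(z_{-i}),\qquad w_i=W(z_{-i})\bigl(1-\bar s(z_{-i})\bigr)\nu(a_i\mid z_{-i}).
\]
By induction, the designs $(\nu,s)$ and $(\nu,\bar s)$ have the same functions $W$ and $U_t$. By \eqref{eq:density} and symmetry, $\E[g(Z_t)\one\{\Tau=t\}]=\frac1{t!}\int gW\bar s\,d\lambda^{\otimes t}$ under both designs. So the law of $Z_\Tau$ is also the same. \qed

\subsection{Proof of Proposition~\ref{prop:swap}}

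We first record an inequality that is used again in Appendix~\ref{app:index}.

\begin{lemma}\label{lem:sum}
If $\zeta$ is centered and $1$-sub-Gaussian, then $\E[\zeta^2\one_E]\le4\varphi(\P(E))$ for every event $E$. If $P_1$ is $1$-sub-Gaussian, then for arbitrary events $E_j$,
\[
\E\Bigl(\sum_{j\ge1}|\Delta_j|\one_{E_j}\Bigr)^2\le48\sum_{j\ge1}2^{-j}\varphi(\P(E_j)).
\]
\end{lemma}

\begin{proof}
With $p=\P(E)$, we have $\E[\zeta^2\one_E]\le\int_0^\infty\min\{p,2e^{-x/2}\}\,dx=2p\log(2e/p)\le4\varphi(p)$.

Each $\zeta_j=2^{j/2}\Delta_j$ is centered and $1$-sub-Gaussian. Let $J$ be the first $j$ for which $E_j$ occurs, and let $b=(1-2^{-1/2})^{-1}$, so that $b^2<12$. On $\{J=i\}$, Cauchy--Schwarz bounds the squared sum by $b\,2^{-i/2}\sum_{j\ge i}2^{-j/2}\zeta_j^2$. Its expectation over this event is at most $4b^22^{-i}\varphi(\P(E_i))$. Now sum over $i$.
\end{proof}

The map $X\mapsto\pi_jX$ preserves the law of the table, leaves $B_j$ invariant and changes the sign of $\Delta_j$. Thus $\E[\Delta_j\one_{B_j}]=0$. Since $\|\Delta_j\|_2=\sigma2^{-j/2}$ is summable, (i) follows.

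For an order-free design, two runs that meet are in the same state at the same time. They use the same seeds afterwards, so they end in the same state. Hence $g(Z_\Tau)\one_{B_j}$ is invariant under $\pi_j$ for every bounded $g$, which gives $\E[\Delta_j\one_{B_j}\mid Z_\Tau]=0$. Together with Proposition~\ref{prop:rb}(ii), this proves (ii).

Finally, $X_1+\sum_j\Delta_j=\mu$ by the law of large numbers, so $\check\mu-\mu=-\sum_j\Delta_j\one_{B_j^c}$. Lemma~\ref{lem:sum} gives (iii). \qed

\section{Proof of Theorem~\ref{thm:stop} and related statements}\label{app:stop}

\subsection{Proof of Theorem~\ref{thm:stop}}

It suffices to treat $\Tau\le n$ and to prove the bound with the sum restricted to $t\le n$. The general case follows by applying this to $\Tau\wedge n$ and using Fatou's lemma. By the Markov property of the unstopped chain, the right side depends on the stopping rule only through the law of $Z_\Tau$. By Proposition~\ref{prop:rb}(iii), we may therefore assume that $s$ is order-free. All sums below start at $2$ unless indicated otherwise.

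\emph{Step 1: the drift.} Let
\[
q_t=\P(\Tau\ge t\mid Z_t),\qquad r_t=\P(\Tau>t\mid Z_t)=q_t(1-s(Z_t)).
\]
The Markov property gives $\P(\Tau\ge t\mid Z_{t-1},Z_t)=r_{t-1}$. Hence $q_t=\E[r_{t-1}\mid Z_t]$. Define
\[
c_t=\E[D_t\mid Z_t,\Tau\ge t]=\E[D_tr_{t-1}\mid Z_t]/q_t .
\]
Quantities divided by $q_t$ are set to $0$ when $q_t=0$, and $0/0=0$. Since $Y_1-M_\Tau=\sum_{t\le\Tau}D_t$, Proposition~\ref{prop:rb}(ii) and \eqref{eq:markov} give
\begin{equation}\label{eq:drift}
\tilde\mu-M_\Tau=\E\Bigl[\sum_{t\le\Tau}c_t\Bigm|Z_\Tau\Bigr].
\end{equation}

Fix $t$ and write $u=1-q_t$, $u'=1-r_{t-1}$ and $w=(2u+u')/3$. Then $\E[u'\mid Z_t]=u$. Since $\E[D_t\mid Z_t]=0$, we have $q_tc_t=\E[D_t(u-u')\mid Z_t]$. By Cauchy--Schwarz, $c_t^2\le f_tg_t$, where
\[
f_t=\frac{\E[D_t^2w\mid Z_t]}{q_t},\qquad g_t=\frac{\E[(u'-u)^2/w\mid Z_t]}{q_t}.
\]
Because $u=\P(\Tau<t\mid Z_t)$ and $u'=\P(\Tau<t\mid Z_{t-1},Z_t)$,
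\begin{equation}\label{eq:f}
\E[f_t\one\{\Tau\ge t\}]\le\E[D_t^2w]=\E\bigl[(\tfrac23v_t+\tfrac13D_t^2)\one\{\Tau<t\}\bigr].
\end{equation}

\emph{Step 2: an entropy potential.} Let $\Phi(x)=-x\log x$ and $\chi(x)=\Phi(x)/(1-x)$, with $\chi(1)=1$. By concavity of $\Phi$, the function $\chi$ increases from $0$ to $1$ on $[0,1]$. We claim that, on $\{q_t>0\}$,
\begin{equation}\label{eq:pot}
\Theta_t:=\E\Bigl[\sum_{i\le t}g_i\Bigm|Z_t,\Tau\ge t\Bigr]\le2\chi(1-q_t)\le2 .
\end{equation}
This is trivial for $t=1$. For the induction step, we use the standard inequality
\[
x\log x-x+1\ge\frac{3(x-1)^2}{2(x+2)},\qquad x\ge0 .
\]
With $x=u'/u$, it reads $u'\log(u'/u)-u'+u\ge(u'-u)^2/(2w)$. Taking conditional expectations gives
\[
q_tg_t\le2\bigl(\Phi(u)-\E[\Phi(u')\mid Z_t]\bigr).
\]
This also holds when $u=0$, since then $u'=0$ almost surely. Next, $1-q_{t-1}\le u'$, so the induction hypothesis gives $r_{t-1}\Theta_{t-1}\le2(1-u')\chi(u')=2\Phi(u')$. By the Markov property,
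\[
q_t\Theta_t=q_tg_t+\E[r_{t-1}\Theta_{t-1}\mid Z_t]\le2\Phi(u),
\]
which proves \eqref{eq:pot}.

\emph{Step 3: summation.} Let $G_t=\sum_{i=t}^{\Tau}|c_i|$, which is $0$ for $t>\Tau$. It is square integrable, since $\Tau\le n$ and $\E[c_t^2\one\{\Tau\ge t\}]\le\E D_t^2$. Telescoping gives $G_2^2\le2\sum_{t\le\Tau}|c_t|G_t$. Hence
\begin{equation}\label{eq:cs}
\E G_2^2\le2\Bigl(\E\sum_{t\le\Tau}f_t\Bigr)^{1/2}\Bigl(\E\sum_tg_tG_t^2\Bigr)^{1/2}.
\end{equation}
The variable $G_i^2-G_{i+1}^2$ is nonnegative and vanishes unless $\Tau\ge i$. On that event it depends only on the states and stopping decisions from time $i$ on. By conditional independence and \eqref{eq:pot},
\[
\E\sum_tg_tG_t^2=\sum_i\E\Bigl[(G_i^2-G_{i+1}^2)\sum_{t\le i}g_t\Bigr]=\sum_i\E\bigl[(G_i^2-G_{i+1}^2)\Theta_i\bigr]\le2\,\E G_2^2 .
\]
Substituting into \eqref{eq:cs} gives $\E G_2^2\le8\,\E\sum_{t\le\Tau}f_t$. The theorem follows from \eqref{eq:drift}, Jensen's inequality and \eqref{eq:f}. \qed

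\subsection{Proof of Corollary~\ref{cor:stop}}

By exchangeability, $M_t=\bar X_t$. Let $S_t=\sum_{i\le t}(X_i-\mu)$ and $V_t=\sum_{i\le t}(X_i-\mu)^2$, with sums starting at $1$. Then
\[
D_t=\frac{\bar X_{t-1}-X_t}{t}=\frac{\bar X_t-X_t}{t-1},\qquad v_t=\frac{V_t-S_t^2/t}{t(t-1)^2}.
\]
Given the stopped history, the later rewards are i.i.d. So, on $\{N<t\}$,
\begin{align*}
\E[v_t\mid H_N]&\le\frac{\sigma^2}{t(t-1)}+\frac{V_N}{t(t-1)^2}-\frac{S_N^2}{t^2(t-1)^2},\\
\E[D_t^2\mid H_N]&\le\frac{\sigma^2}{t(t-1)}+\frac{S_N^2}{t^2(t-1)^2}.
\end{align*}
In the combination with weights $2/3$ and $1/3$, the coefficient of $S_N^2$ is negative, so we drop that term. We have $\sum_{t>N}\frac1{t(t-1)}=\frac1N$ and $\frac1{t(t-1)^2}\le\frac34\bigl(\frac1{(t-1)^2}-\frac1{t^2}\bigr)$ for $t\ge2$. The sum over $t>N$ is therefore at most $\sigma^2/N+V_N/(2N^2)$. Theorem~\ref{thm:stop} now gives \eqref{eq:onearm}. For rewards in $[0,1]$, use $\sigma^2\le1/4$ and $\hat\sigma^2\le1$. \qed

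\section{Proofs of Theorem~\ref{thm:index} and related statements}\label{app:index}

Call $\ell\ge0$ a \emph{record} if $I_1(\ell)\le I_1(i)$ for all $i<\ell$.

\begin{lemma}\label{lem:record}
Let $\ell\ge1$ be a record, and let $\tau_a=\inf\{n:I_a(n)\le I_1(\ell)\}$ for $a\ne1$. The unstopped index rule makes an $(\ell+1)$-th pull of arm $1$ if and only if every $\tau_a$ is finite. At that moment, each arm $a\neq1$ has been pulled exactly $\tau_a$ times.
\end{lemma}

\begin{proof}
Until that pull, the index of arm $1$ is at least $I_1(\ell)$. So an arm $a$ with $\tau_a$ pulls is not pulled again in this period. In particular, the pull occurs if all $\tau_a$ are finite. When it occurs, every other index is at most $I_1(\ell)$, so arm $a$ has at least $\tau_a$ pulls.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}

Let $n=2^j$ and $p_j=\P(N\le cn)$. The tables $X$ and $\pi_jX$ have the same $I_1(i)$ for $i\ge n$, and the same indices for the other arms. Suppose that both tables satisfy
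\[
N>cn\qquad\text{and}\qquad I_1(cn)\le\min_{i\le n}I_1(i).
\]
A minimizer $\ell$ of $I_1$ over $\{n,\dots,cn\}$ is then a record for both, and both runs make an $(\ell+1)$-th pull of arm $1$. By Lemma~\ref{lem:record} they do so with the same counts, so $B_j$ occurs. Hence $\P(B_j^c)\le2p_j+2\delta$. This holds trivially if $cn\ge T$, since then $p_j=1$. Proposition~\ref{prop:swap}(iii) gives
\[
\Var(\check\mu)\le96\sum_{j\ge1}2^{-j}\varphi(p_j)+96\,\varphi(\delta).
\]
We have $\sum_j2^{-j}p_j=\E\sum_{j:2^j\ge N/c}2^{-j}\le2c/\neff$. By Jensen's inequality and subadditivity,
\[
\sum_j2^{-j}\varphi(p_j)\le2c\,\varphi(1/\neff)=2c\,\frac{1+\log\neff}{\neff}.
\]
For the other bound, let $y=\neffr/c$. Markov's inequality gives $p_j\le(2^j/y)^r$. Thus $\varphi(p_j)$ is at most a constant times $\min\{1,(2^j/y)^{(1+r)/2}\}$. Summing the two geometric series bounds $\sum_j2^{-j}\varphi(p_j)$ by a constant times $1/y$. These constants depend only on $r$.

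This proves the bound for $\check\mu$. For $\tilde\mu$, pass to the order-free stopping rule of Proposition~\ref{prop:rb}(iii), which changes neither $\Var(\tilde\mu)$ nor the law of $N$. For that design, $\Var(\tilde\mu)\le\Var(\check\mu)$ by Proposition~\ref{prop:swap}(ii). \qed

\subsection{Proof of Corollary~\ref{cor:ucb}}

Let $\beta=\sqrt{2\alpha\log T}$, and let $\mu_a$ be the mean of arm $a$. For $\theta\in(0,1)$, call arm $a$ \emph{$\theta$-regular} if
\[
(1-\theta)\beta/\sqrt n\le I_a(n)-\mu_a\le(1+\theta)\beta/\sqrt n\qquad\text{for all }1\le n\le T.
\]
Fix $\gamma>1$ and apply the sub-Gaussian maximal inequality on each block $\gamma^i\le n<\gamma^{i+1}$. For a $1$-sub-Gaussian arm, this gives
\begin{equation}\label{eq:peel}
\P(\text{arm }a\text{ is not }\theta\text{-regular})\le2(1+\log_\gamma T)\,T^{-\alpha\theta^2/\gamma}.
\end{equation}
Choose $\theta_0<1$ and $\gamma>1$ with $\alpha\theta_0^2>\gamma$. For $\theta=\theta_0$, the right side is at most $CT^{-1-\eta}$, where $C$ and $\eta>0$ depend only on $\alpha$. So \eqref{eq:fall} holds with $c=\lceil(1+\theta_0)^2/(1-\theta_0)^2\rceil$ and $\delta=CT^{-1-\eta}$. Since $\varphi(\delta)=O(1/T)$ and $\neffr\le\neff\le T$, the last term of Theorem~\ref{thm:index} is absorbed into the constants. \qed

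\subsection{Proof of Theorem~\ref{thm:eff}}

\emph{Step 1: the lower bound.} Let $\bar\mu$ be unbiased with finite variance, and let $g$ be bounded with $\E g(X_1)=0$. Replacing $dP_1$ by $(1+xg)\,dP_1$, for small $|x|$, multiplies the likelihood by $\prod_{i\le N}(1+xg(X_i))$. Comparing coefficients of $x$ in the unbiasedness identity gives
\[
\E\Bigl[\bar\mu\sum_{i\le N}g(X_i)\Bigr]=\E[X_1g(X_1)].
\]
By Wald's identities, the sum has mean $0$ and variance $\E N\cdot\E g(X_1)^2$. Apply Cauchy--Schwarz and let $g(y)\to y-\mu$ in $L^2(P_1)$.

\emph{Step 2: location of the last record.} The bounds on $N$ in this step follow the stability argument of \cite{kz24}. All limits are uniform over $\mathcal P$. Let $\mu^*=\max_a\mu_a$. For $x>\mu^*$, put $f_a(x)=\beta^2/(x-\mu_a)^2$ and $F=\sum_af_a$. Let $x^*$ solve $F(x^*)=T$, and let $n^*=f_1(x^*)\le T$. Since $x^*-\mu^*\le\beta\sqrt{K/T}$,
\[
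n^*\ge\bigl(\Gamma/\beta+\sqrt{K/T}\bigr)^{-2}\to\infty .
\]
An optimal arm contributes at least a fraction $1/K$ of $F$, so
\begin{equation}\label{eq:elastic}
0\le-(\log f_1)'(x)\le\frac2{x-\mu^*}\le-K(\log F)'(x).
\end{equation}

Suppose that $T>K$ and that all arms are $\theta$-regular. Let $\Lambda$ be the smallest index at which a pull is made. At that pull, all current indices are at most $\Lambda$. Also, the last pull of each arm is made at an index of at least $\Lambda$. Hence $\Lambda>\mu^*$ and
\[
(1-\theta)^2f_a(\Lambda)\le N_a(T)\le1+(1-\theta)^{-2}f_a(\Lambda).
\]
Summing over $a$ gives $(1-K/T)(1-\theta)^2\le F(\Lambda)/T\le(1-\theta)^{-2}$. Integrating \eqref{eq:elastic} between $\Lambda$ and $x^*$, we obtain
\[
(1-K/T)^K(1-\theta)^{2K+2}\,n^*\le N\le1+(1-\theta)^{-2K-2}\,n^* .
\]
Let $L$ be the largest record smaller than $N$. Then $I_1(L)\le I_1(N-1)$, so regularity gives $L\ge(1-\theta)^4(N-1)$.

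We use these bounds with \eqref{eq:peel} twice. For arbitrarily small fixed $\theta$, they fail with probability $o(1)$. For $\theta=\theta_0$, they fail with probability $O(T^{-1-\eta})$. Since always $N\le T$, it follows that for some constant $c_1>0$ and every fixed $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:L}
\E N/n^*\to1,\qquad\P(L<(1-\varepsilon)n^*)\to0,\qquad\P(L<c_1n^*)=O(T^{-1-\eta}).
\end{equation}

\emph{Step 3: forgetting.} If $\pi$ permutes the first $n\ge1$ rewards of arm $1$, then
\begin{equation}\label{eq:forget}
\P\bigl(Z_T(\pi X)\ne Z_T(X)\bigr)\le2\,\P(L<n).
\end{equation}
Indeed, suppose that $L\ge n$ for both tables. Their indices agree from $n$ on, so the larger value $\ell$ of $L$ is a record for both. One run makes its $(\ell+1)$-th pull of arm $1$ by time $T$. By Lemma~\ref{lem:record}, the other does so at the same time with the same counts. The states agree from then on.

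\emph{Step 4: the variance.} Let $m=\lfloor(1-\varepsilon)n^*\rfloor$ and $J=\lfloor\log_2m\rfloor$. Write $E_\pi=\{Z_T(\pi X)=Z_T(X)\}$ and define
\[
V=X_1+\sum_{j\le J}\Delta_j\one_{E_{\pi_j}}+\frac1{m!}\sum_{\pi}\bigl(\bar X_{2^J}(\pi X)-\bar X_{2^J}(X)\bigr)\one_{E_\pi},
\]
where $\pi$ runs over the permutations of the first $m$ rewards of arm $1$. Multiply by a bounded function of $Z_T$ and take expectations. The terms in the first sum vanish by antisymmetry. In the second sum, the contributions of $\pi$ and $\pi^{-1}$ are negatives of each other. Hence $\tilde\mu=\E[V\mid Z_T]$.

If all the indicators are replaced by $1$, then $V$ becomes $\bar X_m$. So Lemma~\ref{lem:sum} and \eqref{eq:forget} give
\[
\|V-\bar X_m\|_2\le\Bigl(48\sum_{j\le J}2^{-j}\varphi\bigl(2\P(L<2^j)\bigr)\Bigr)^{1/2}+4\Bigl(2^{-J}\varphi\bigl(2\P(L<m)\bigr)\Bigr)^{1/2}.
\]
By \eqref{eq:L}, the terms with $2^j\le c_1n^*$ sum to $o(1/T)$. The other terms under the square roots total at most a constant times $\varphi(2\P(L<m))/n^*=o(1/n^*)$. Therefore
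\[
n^*\Var(\tilde\mu)\le n^*\Var(V)\le\frac{\sigma^2}{1-\varepsilon}+o(1).
\]
Since $\E N/n^*\to1$, $\sigma^2\le1$ and $\varepsilon$ is arbitrary, the theorem follows. \qed

\section{Proofs of Theorems~\ref{thm:price} and \ref{thm:anytime}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:price}}

If $\Tau\ge T$ almost surely under $P$, then \eqref{eq:cond} gives $U_t=M_t$ almost surely for $t\le T$. By Proposition~\ref{prop:rb}(i), $\Var_P(\tilde\mu)\le\Var_P(M_T)$.

Conversely, let $\bar\mu$ be unbiased under the safety rule. By averaging, we may assume that it is not randomized. Consider instances in which arm $a$ gives mass $x_{a,y}$ to each $y$ in the support of $P_a$, and the remaining mass to $\dagger$. The vector $x$ ranges over a set with nonempty interior.

Below, $h$ ranges over the histories of length at most $T$ that follow $\nu$ and have all rewards in the supports of $P$. Let $x^h=\prod_ix_{a_i,y_i}$, let $a(h)$ be the next arm and let $h^-$ be $h$ without its last pair. Set $V(h)=\bar\mu(h)$ if $|h|=T$, and $V(h)=\bar\mu(h,(a(h),\dagger))$ if $|h|<T$. Then
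\begin{align*}
\E_x\bar\mu&=\sum_{|h|<T}x^h\Bigl(1-\sum_yx_{a(h),y}\Bigr)V(h)+\sum_{|h|=T}x^hV(h)\\
&=V(\emptyset)+\sum_{t=1}^T\sum_{|h|=t}x^h\bigl(V(h)-V(h^-)\bigr).
\end{align*}
By unbiasedness, this polynomial equals $\dagger+\sum_yx_{1,y}(y-\dagger)$. The terms of degree $0$ and $1$ give $V(H_1)=Y_1$. Two histories have the same monomial exactly when they have the same state. So for every state $z$ of size $t\ge2$,
\[
\sum_{h:[h]=z}\bigl(V(h)-V(h^-)\bigr)=0 .
\]
Under $P$, these histories are equally likely. Thus $\E_P[V(H_t)-V(H_{t-1})\mid Z_t]=0$. By the Markov property, the same holds given $Z_T$. Summing over $t$ gives $\E_P[\bar\mu\mid Z_T]=M_T$, and so $\Var_P(\bar\mu)\ge\Var_P(M_T)$. \qed

\subsection{Proof of Theorem~\ref{thm:anytime}}

Realize $\nu$ by pulling arm $1$ at time $t$ when the seed is at most $\nu(1\mid Z_{t-1})$. Consider two binary tables with the same second row, such that every partial sum of the first row is at least as large in the first table as in the second. With common seeds, the first run has at least as many pulls of arm $1$ at all times. Indeed, whenever the counts are equal, monotonicity of $\nu$ makes the first run pull arm $1$ if the second does.

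Let $m=\lceil4c_0\log T\rceil$ and $j=\lceil4c_0\log(2m)\rceil$. For large $T$, we have $j\le m\le T/2$. Define
\[
E=\{N_2(T)\ge m\},\qquad g(x)=\P_P\bigl(E\mid(X_1,\dots,X_j)=x\bigr),\quad x\in\{0,1\}^j .
\]
By the coupling, $g$ does not increase when the partial sums of $x$ increase. Markov's inequality gives $g(1,\dots,1)\le\P_P(E)\le1/4$. The event $\{N_1(2m)\le j\}$ implies $E$ and depends on the first row only through its first $j$ entries. Hence
\[
g(0,\dots,0)\ge\P_{P'}(N_1(2m)\le j)\ge3/4 .
\]

Let $x^{(i)}$ consist of $j-i$ zeros followed by $i$ ones. For some $i<j$, we have $g(x^{(i)})-g(x^{(i+1)})\ge1/(2j)$. Let $x'$ be $x^{(i)}$ with its first entry changed to $1$. Its partial sums dominate those of $x^{(i+1)}$, so $g(x^{(i)})-g(x')\ge1/(2j)$. Changing the first entry from $0$ to $1$ never increases $g$. Averaging over the other $j-1$ entries therefore gives
\[
\P_P(E\mid X_1=0)-\P_P(E\mid X_1=1)\ge2^{-j}/j .
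\]
Since $E$ is determined by $Z_T$,
\[
|\Cov_P(M_T,\one_E)|=|\Cov_P(X_1,\one_E)|\ge2^{-j}/(4j).
\]
Cauchy--Schwarz gives $\Var_P(M_T)\ge4^{-j}/(4j^2)$. This is at least $(\log T)^{-C}$, because $j=O(\log\log T)$.

For the sample mean, Doob's inequality for the reverse martingale $(\bar X_i)$ shows that, for any Bernoulli arm,
\begin{equation}\label{eq:doob}
\E\sup_{i\ge n}(\bar X_i-\mu)^2\le1/n .
\end{equation}
Its risk is thus at most $2/T+\frac14\P_P(N_2(T)>T/2)\le(2+c_0\log T)/T$. The last assertion follows from Theorem~\ref{thm:price}. \qed

\section{Proof of Theorem~\ref{thm:holdout}}\label{app:holdout}

\emph{The design.} Pull arm $1$ until the first $i\in[n,2n]$ with $\bar X_i=1/2$. If there is no such $i$, continue with arm $1$ until time $T$. Otherwise, pull arm $2$ for $T/2$ rounds. If it returns a $1$ in this period, stay with it until time $T$. If not, return to arm $1$ until time $T$.

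Let $d=1/(4\sqrt n)$ and $p_\pm=1/2\pm d$. The four instances have means $(p_\pm,0)$ and $(p_\pm,2/T)$. Write $\E_\pm$ for expectation under the last two.

Let $E_1$ be the event that arm $2$ returns a $1$ during the experiment. On $E_1$, we have $N\le2n$ and exactly half the rewards of arm $1$ are ones. Each history in $E_1$ therefore has the same probability under $\E_+$ and $\E_-$. Let $\omega$ be the common probability of $E_1$.

For a fair coin, an index $i$ as above exists with probability at least $1/2$. This is because the last zero of a simple random walk of length $2n$ is symmetrically distributed about $n$ \cite[Section III.4]{feller}. On these paths, the likelihood ratio of $p_\pm$ to $1/2$ is $(1-4d^2)^{i/2}\ge3/4$. Hence
\[
\omega\ge\tfrac38(1-e^{-1})\ge\tfrac15 .
\]

\emph{The sample mean.} Under $(p_\pm,0)$, we have $T/2\le N\le T$. Under $(p_\pm,2/T)$, we have $N\ge n$ and $1/\neff\ge\omega/(2n)\ge1/(10n)$. By \eqref{eq:doob}, the sample mean has risk at most $10/\neff$ in all four cases.

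\emph{The lower bound.} We may assume that $\bar\mu$ is not randomized and that all $\lfloor\epsilon N\rfloor+\lfloor\epsilon T\rfloor$ further pulls are made. Its risk is at most $R_0=2R/T$ under $(p_\pm,0)$ and at most $R_1=R/n$ under $(p_\pm,2/T)$. Let $E_2$ be the event that arm $2$ returns a $1$ only in the further pulls, and $E_0$ the event that it never does. We bound the contribution of each event to the bias.

On $E_0$, the likelihood ratio of $(p_\pm,2/T)$ to $(p_\pm,0)$ is at most $1$. The event $E_2$ has probability at most $2\epsilon$. Therefore
\[
\bigl|\E_\pm[(\bar\mu-p_\pm)\one_{E_0}]\bigr|\le\sqrt{R_0},\qquad\bigl|\E_\pm[(\bar\mu-p_\pm)\one_{E_2}]\bigr|\le\sqrt{2\epsilon R_1}.
\]
Let $Q_\pm$ be the laws of all the data restricted to $E_1$. They differ only through at most $2\epsilon n$ further rewards of arm $1$. Each of these has Hellinger affinity $\sqrt{1-4d^2}\ge1-4d^2$, so
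\[
\int\bigl(\sqrt{dQ_+}-\sqrt{dQ_-}\bigr)^2\le16\epsilon nd^2=\epsilon .
\]
By Cauchy--Schwarz,
\[
\bigl|\E_+[(\bar\mu-\tfrac12)\one_{E_1}]-\E_-[(\bar\mu-\tfrac12)\one_{E_1}]\bigr|\le2\sqrt\epsilon\,\bigl(\sqrt{R_1}+d\bigr).
\]
Let $b_\pm=\E_\pm\bar\mu-p_\pm$. The contribution of $E_1$ to $b_\pm$ is $\E_\pm[(\bar\mu-\frac12)\one_{E_1}]\mp\omega d$. Combining the three events and using $\sqrt\epsilon\le1/10$,
\[
\frac B{\sqrt n}\ge\frac{b_--b_+}2\ge(\omega-\sqrt\epsilon)d-(1+\sqrt2)\sqrt{\epsilon R_1}-\sqrt{R_0}\ge\frac d{10}-3\sqrt{\epsilon R_1}-\sqrt{R_0}.
\]
Multiplying by $\sqrt n$ completes the proof. \qed

\end{document}
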